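\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The divisor function modulo prime powers]{The divisor function modulo prime powers: exponent of distribution $7/10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the values $\tau(n)$, $n\le x$, of the divisor function are equidistributed over the reduced classes modulo $q=p^k$ for $q\le x^{7/10-\epsilon}$, where $p$ is any prime and $k\ge k_0(\epsilon)$. We also exceed the classical exponent $2/3$, by an absolute amount, for all prime powers with $k\ge 3$.
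\end{abstract}

\maketitle

\section{Introduction}

A basic question about an arithmetic function is how sparse a progression may be while still giving the expected average. For the divisor function and $(a,q)=1$, the quantity to be estimated is
\begin{align*}
\cE(x;q,a)=\sum_{\substack{n\le x\\ n\equiv a \bmod q}} \tau(n) - \frac{1}{\phi(q)} \sum_{\substack{n\le x\\ (n,q)=1}} \tau(n).
\end{align*}
One expects that for each $\theta>1$ there is a $\delta>0$ such that
\begin{align}
\label{conj} \cE(x;q,a)\ll \frac{x^{1-\delta}}{q}
\end{align}
whenever $x>q^\theta$. Selberg and Hooley deduced from Weil's bound that
\begin{align}
\label{classical} \cE(x;q,a)\ll (x^{1/3}+q^{1/2})x^\epsilon \qquad (q\le x);
\end{align}
see \cite{ponvau}. This settles $\theta>\frac32$, which is still the best range for general $q$.

More is known on average over $q$ or $a$; see \cite{fou, fouiwa, ban, blo, grimer}. For individual moduli, Irving \cite{irv} went below $\frac32$ when $q$ is square-free and smooth, and Wu and Xi \cite{wuxi} reached $\theta>\frac{82}{55}$ for such $q$. Khan \cite{kha} treated $q=p^k$ with $p$ odd and $k\ge 7$ fixed, obtaining $\theta=\frac32-\eta$ with $\eta$ of size roughly $2^{-k}$. Liu, Shparlinski and Zhang \cite{lsz} made $\eta$ an absolute constant, small and unspecified, for all sufficiently large $k$. We improve both the range of $x$ and the range of $k$.

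\begin{theorem}\label{main}
For every $\epsilon>0$ there are $k_0$ and $\delta>0$ with the following property. If $q=p^k$ for a prime $p$ and an integer $k\ge k_0$, then (\ref{conj}) holds for $x>q^{\frac{10}{7}+\epsilon}$. The implied constant depends only on $\epsilon$.
\end{theorem}

\begin{theorem}\label{small}
There are absolute constants $\eta,\delta>0$ such that (\ref{conj}) holds, with an absolute implied constant, for all $q=p^k$ with $p$ prime and $k\ge 3$, and all $x>q^{\frac32-\eta}$.
\end{theorem}

\noindent These results fall short of the conjecture. We do not reach $\theta\le\frac{10}7$, and we obtain nothing new for $q=p$ or $q=p^2$.

A high prime power modulus of size $x^{1-\alpha}$ is the $p$-adic counterpart of an interval of length $x^\alpha$. Thus (\ref{classical}) corresponds to Voronoi's exponent $\frac13$ in the Dirichlet divisor problem, while Theorem \ref{main} corresponds to $\frac3{10}$, the exponent in Swinnerton-Dyer's bound \cite{swi} for lattice points on a convex curve.

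To prove Theorem \ref{main} we cut the hyperbola $uv\equiv a \bmod q$ into $p$-adic arcs, which become distinct parabolas after lattice reduction. This step is modelled on the method of Bombieri and Iwaniec \cite{bomiwa} and Iwaniec and Mozzochi \cite{iwamoz}, which has been combined with decoupling over the reals in \cite{bouwat, liyan, cen}. We then show that very few parabolas carry an unexpected number of lattice points. This is done in Lemma \ref{mean}, by perturbing all four parameters of the parabola and applying decoupling for the twisted cubic \cite{bdg, woo}. It is important that most short arcs contain no lattice point. The idea of exploiting such sparsity comes from the refined decoupling of Guth, Iosevich, Ou and Wang \cite{giow}, and decoupling was applied to families of plane curves with several parameters by Chen, Guo and Yang \cite{cgy}.

For the bounded values of $k$ in Theorem \ref{small} we use the following estimate for Kloosterman sums.

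\begin{theorem}\label{kloo}
Fix $k\ge 3$. There is a $c>0$ such that for $q=p^k$, $(a,p)=1$ and positive integers $M,N$ with $MN\le q^{\frac12+c}$, we have
\begin{align*}
\sum_{m\le M}\sum_{n\le N} S(a,mn;q)\ll q^{1-c}.
\end{align*}
Both $c$ and the implied constant depend only on $k$.
\end{theorem}

\noindent For $k\ge5$ this follows from the Weyl differencing of \cite{kha}, with an extra average over residue classes. For $k=3,4$ both variables may be shorter than $p$, and differencing is not available. We use instead a variant of the shifting method of Burgess \cite{bur} and Friedlander and Iwaniec \cite{friiwa}, in which the shifts run along quadratic polynomials whose discriminant is divisible by $p$.

Throughout, $e(y)=\exp(2\pi i y)$. We extend $e$ from $\Z[1/p]$ to the character of $\mathbb{Q}_p$ which is trivial on $\Z_p$.

\section{Proof of Theorem \ref{kloo}}

We may assume that $p$ is large in terms of $k$. Let $\sigma>0$ be a small absolute constant, and suppose that $kc\le\sigma$. In this section $X\lesssim Y$ means $X\ll p^{O(\sigma)}Y$. By \cite[(12.39)]{iwakow}, and since $S(a,n;q)=0$ for $p\mid n$, we have
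\begin{align}
\label{eval} K(n):=q^{-1/2}S(a,n;q)=\varepsilon_q\sum_{\substack{y\in\Z_p^\times\\ y^2=an}}\Big(\frac yp\Big)^k e\Big(\frac{2y}{q}\Big),\qquad |\varepsilon_q|=1.
\end{align}
So we may assume that $M\le N$ and $MN\ge q^{\frac12-c}$. It suffices to prove
\begin{align}
\label{goal} \sum_{m\le M}\sum_{n\le N}K(mn)\ll MNp^{-c'}
\end{align}
for some $c'>0$ which does not depend on $c$.

Suppose first that $N\ge p^{1+\sigma}$, as is always the case for $k\ge5$. Fix $m$ prime to $p$. With an error $O(p)$ we may restrict to $n=n_0+pt$, where $1\le n_0<p$ and $0\le t<T=\lfloor N/p\rfloor$. In (\ref{eval}) we then have $y=\omega(1+pt/n_0)^{1/2}$ with $\omega^2=amn_0$, and $\omega$ runs once over the units modulo $p$. Modulo $\Z_p$, the phase $2y/q$ is a polynomial in $t$ of degree $k-1$. Its leading coefficient is $\gamma\omega^{3-2k}/p$, where $\gamma=2\binom{1/2}{k-1}(am)^{k-1}$ is a unit. Weyl differencing \cite[Proposition 8.2]{iwakow} gives
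\begin{align*}
\Big|\frac1T\sum_t e\Big(\frac{2y}q\Big)\Big|^{2^{k-2}}\ll T^{1-k}\sum_{|j_1|,\dots,|j_{k-2}|<T}\min\Big(T,\Big\|\frac{(k-1)!\gamma\omega^{3-2k}j_1\cdots j_{k-2}}{p}\Big\|^{-1}\Big).
\end{align*}
The map $\omega\mapsto\omega^{3-2k}$ has fibres of size $O(1)$, so the right side has mean $O(T^{-1}\log p+p^{-1})$ over $\omega$. This proves (\ref{goal}).

In the remaining case we have
\begin{align}
\label{ranges} k\in\{3,4\},\qquad p^{0.74}\le N\le p^{1+\sigma},\qquad M^2<p^{k-1}\lesssim M^2N.
\end{align}
We need three lemmas. The first adapts the lattice argument used for prime moduli in \cite{kssz}.

\begin{lemma}[Energy of square roots]\label{energy}
For $j\in\Z_p^\times$ let $\mathcal Y$ be the set of $y\in\Z_p^\times$ with $y^2/j\in\{1,\dots,M\}$. Let $\varrho(h)$ count the pairs in $\mathcal Y^2$ with $y_1-y_2\equiv h \bmod p^{k-1}$. Then
\begin{align*}
\sum_{h \bmod p^{k-1}}\varrho(h)^2\lesssim M^2\Big(1+\frac{M^3}{p^{k-1}}\Big).
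\end{align*}
\end{lemma}

\begin{proof}
We have $\sum_h\varrho(h)\ll M^2$ and $\sum_{p\mid h}\varrho(h)\lesssim M$, so we need only consider units $h$. Write $y_i^2=jm_i$, $u=m_1+m_2$, $v=|m_1-m_2|$ and $\lambda=h^2/j$. Squaring twice gives
\begin{align*}
\lambda^2-2\lambda u+v^2\equiv0 \bmod p^{k-1}.
\end{align*}
Let $J$ be the number of points $(u,v^2)$ arising from $h$, so that $\varrho(h)\ll J$. They lie in $[0,2M]\times[0,M^2]$ and in a coset of a lattice of determinant $p^{k-1}$. If they are not collinear then $J\ll M^3/p^{k-1}$, which is acceptable.

Suppose that they are collinear and $J\ge2$. Let $(d_1,d_2)$ generate the group spanned by their differences. Then $2\lambda d_1\equiv d_2 \bmod p^{k-1}$, $d_1\ll M/J$ and $|d_2|\le M^2$, and so $d_1d_2\ne0$. Write $|d_2|=f_1f_2^2$ with $f_1$ square-free. The numbers $v^2$ agree modulo $d_2$, so the $v$ lie in at most $\tau(|d_2|)$ classes modulo $f_1f_2$. Hence either $J\lesssim1$, which is acceptable, or $f_1f_2\lesssim M/J$. Each pair $(d_1,d_2)$ arises from at most $2\gcd(d_1,p^{k-1})$ values of $h$. Summing over $d_1,f_1,f_2$, we find that $\lesssim M^2/J_0^2$ such $h$ have $J_0\le J<2J_0$. A dyadic sum over $J_0$ finishes the proof.
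\end{proof}

Put $B=\lfloor p^{1/100}\rfloor$, $N_i=\lfloor N/B^{2i}\rfloor$ for $i=0,1,2$, and $\nu=N_1N_2/(p-1)$. We identify $P(b)=n_0+2n_1b+n_2b^2$ with $(n_0,n_1,n_2)\in\Z^3$. For $r_0 \bmod p$ let $\Gamma(r_0)$ be the lattice, of determinant $p^2$, given by $n_1\equiv r_0n_2$ and $n_0\equiv r_0^2n_2 \bmod p$.

\begin{lemma}[Quadratic shifts]\label{shifts}
There is a set $\cF$ of $O(N\nu)$ polynomials, with $1\le n_i\le N_i$ and $p\,\|\,n_1^2-n_0n_2$, such that
\begin{align}
\label{shift} \sum_{n\le N}K(mn)-\frac1\nu\sum_{P\in\cF}K(mP(b))\lesssim \frac NB
\end{align}
for all $m$ and all $1\le b\le B$. Each $\Gamma(r_0)$ contains $\lesssim\nu$ members of $\cF$, and each sublattice of index $p$ in $\Gamma(r_0)$ contains $\lesssim\nu/B$ members.
\end{lemma}

\begin{proof}
Let $\cF_0$ consist of all $P$ with $1\le n_i\le N_i$ and $p\mid n_1^2-n_0n_2$, and let $\nu(n)$ count those with $n_0=n$. Then
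\begin{align*}
\sum_{n=1}^{p-1}|\nu(n)-\nu|^2=\frac1{p-1}\sum_{\chi\ne\chi_0}\Big|\sum_{n_1\le N_1}\chi^2(n_1)\Big|^2\Big|\sum_{n_2\le N_2}\chi(n_2)\Big|^2\ll N^2\log^2p.
\end{align*}
Here we used the P\'olya--Vinogradov inequality for the quadratic character. For the others we used Cauchy's inequality and the bound $\sum_{\chi\ne\chi_0}|\sum_{n\le Y}\chi(n)|^4\ll pY^2\log^2p$ of \cite[Theorem 2]{acz}. Since $N\ge p^{0.74}$, it follows that
\begin{align}
\label{cover} \sum_{n\le N,\ p\nmid n}|\nu(n)-\nu|\ll N^{3/2}p^{\sigma}\ll N\nu/B.
\end{align}
Thus $|\cF_0|=N\nu(1+O(1/B))$. The same formula holds for the larger set obtained on multiplying $N_0$ and $N_1$ by $1+3/B$. The map $P\mapsto P(\cdot+b)$ injects $\cF_0$ into this larger set, so its image differs from $\cF_0$ in $O(N\nu/B)$ elements. With (\ref{cover}) this gives (\ref{shift}) for $\cF_0$.

We now discard three sets, each of size $\lesssim N\nu/B$. First remove the $\lesssim N$ polynomials with $n_1^2=n_0n_2$. The others have $0<|n_1^2-n_0n_2|<p^2$. Next remove those with $\gcd(n_1,n_2)>\nu/B$. As $n_1,n_2$ determine $n_0$ modulo $p$, these number $\lesssim N_1N_2B/\nu\ll pB$.

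The surviving pairs $(n_1,n_2)$ with $n_1\equiv r_0n_2 \bmod p$ either lie on a line through the origin, and so number at most $\nu/B$, or number $O(N_1N_2/p)$. Hence $\Gamma(r_0)$ contains $\lesssim\nu$ survivors. Finally remove $\Gamma(r_0)$ for the $O(B^{21})$ residues $r_0$ which are roots of a nonzero integer polynomial of degree at most 2 and height at most $B^7$. Let $\cF$ be what is left.

A sublattice of index $p$ in $\Gamma(r_0)$ has determinant $p^3>6N_0N_1N_2$. So the members of $\cF$ in it span at most a plane. If they span at most a line, there are at most $\nu/B$ of them. Otherwise take a basis of the intersection of $\Gamma(r_0)$ with the plane. Since $\Gamma(r_0)$ has rank one modulo $p$, the cross product of this basis is $p(c_0,c_1,c_2)\neq0$ with $c_i\in\Z$. It is orthogonal to a member of $\cF$, so $c_0r_0^2+c_1r_0+c_2\equiv0 \bmod p$, and therefore $\max|c_i|>B^7$. The plane lattice thus has covolume at least $pB^7$, and it contains $\ll N^2/(pB^7)\ll\nu/B$ members of $\cF$.
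\end{proof}

Let $s=110$ and $\epsilon_i=(-1)^{i-1}$. Let $\mathcal T$ be the set of integer vectors $\mathbf b\in[1,B]^{2s}$ with $\sum\epsilon_ib_i=0$, and put $F_{\mathbf b}(r)=\sum\epsilon_i/(r+b_i)$.

\begin{lemma}[Multiple zeros]\label{zeros}
For all but $O(B^{2s-2})$ of the $\mathbf b\in\mathcal T$, the $b_i$ are distinct and $F_{\mathbf b}$ has no multiple zero modulo $p$.
\end{lemma}

\begin{proof}
There are $O(B^{2s-2})$ vectors with a repeated entry. For the others, fix $b_3,\dots,b_{2s}$. This fixes $h=b_2-b_1\neq0$. Working over $\mathbb F_p$, write
\begin{align*}
F_{\mathbf b}(r)=\frac1{Z(r+b_1)}-\frac1{Y(r)},\qquad Z(t)=\frac{t(t+h)}h,
\end{align*}
where $Y$ is a fixed rational function with $2s-2$ distinct zeros. We have $Z'^2=1+4Z/h$, so $Y'^2=1+4Y/h$ at any multiple zero $r_0$ of $F_{\mathbf b}$. If this equation held identically, then comparing poles and degrees would show that $Y$ is a polynomial of degree at most 2, which is false. So there are $O(1)$ possible $r_0$. For each of them, $Z(r_0+b_1)=Y(r_0)$ leaves at most two values of $b_1$.
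\end{proof}

We can now prove (\ref{goal}). Write $P\in\cF$ as $P(b)=n_2((r+b)^2-p\kappa)$, where $r=n_1/n_2$ and $p\kappa=r^2-n_0/n_2$. For $1\le b\le B$ the numbers $n_2$, $\kappa$ and $r+b$ are units. Hence $P(b)=n_2(r+b+p\varphi(b))^2$, where $\varphi(b)\in\Z_p$ satisfies
\begin{align}
\label{phi} \varphi(b)\equiv-\frac\kappa2\Big(\frac1{r+b}+\frac{p\kappa}{4(r+b)^3}\Big) \bmod p^2.
\end{align}
Define
\begin{align*}
T_P(h)=\sup_{\beta\in\mathbb R}\Big|\frac1B\sum_{b\le B}e(\beta b)\,e\Big(\frac{2h\varphi(b)}{p^{k-1}}\Big)\Big|.
\end{align*}
We insert (\ref{eval}), and apply Cauchy's inequality in $b$ and then H\"older's inequality. With $j=an_2$ in Lemma \ref{energy}, this gives
\begin{align}
\label{hold} \Big|\frac1{MB}\sum_{m\le M}\sum_{b\le B}K(mP(b))\Big|^{4s}&\le\Big(\frac1{M^2}\sum_h\varrho(h)T_P(h)\Big)^{2s}\\
\nonumber &\lesssim\Big(\frac1{M^2}+\frac M{p^{k-1}}\Big)\sum_{h \bmod p^{k-1}}T_P(h)^{2s}.
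\end{align}
A trigonometric polynomial $f$ with frequencies in $[1,B]$ satisfies $\sup|f|^{2s}\le sB\int_0^1|f|^{2s}$. So by orthogonality,
\begin{align}
\label{count} \sum_hT_P(h)^{2s}\ll p^{k-1}B^{1-2s}\,\#\Big\{\mathbf b\in\mathcal T:\ \sum\epsilon_i\varphi(b_i)\equiv0 \bmod p^2\Big\}.
\end{align}

We sum over $P$, and count the $P$ which satisfy this congruence for a given $\mathbf b$. There are $O(B^s)$ vectors for which $F_{\mathbf b}$ vanishes identically modulo $p$, and each allows $O(N\nu)$ polynomials. For any other $\mathbf b$, (\ref{phi}) shows that $P\in\Gamma(r_0)$ for one of the $O(1)$ zeros $r_0$ of $F_{\mathbf b}$ modulo $p$. This allows $\lesssim\nu$ polynomials.

If moreover $r_0$ is a simple zero, lift it to a zero $r_*\in\Z_p$. By (\ref{phi}) the congruence becomes $r-r_*\equiv\lambda p\kappa \bmod p^2$, where $\lambda\in\Z_p$ depends only on $\mathbf b$ and $r_0$. Since $r^2\equiv2r_*r-r_*^2 \bmod p^2$, this says that
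\begin{align*}
n_1-r_*n_2-\lambda(2r_*n_1-r_*^2n_2-n_0)\equiv0 \bmod p^2.
\end{align*}
The linear form on the left vanishes modulo $p$ on $\Gamma(r_0)\supset p\Z^3$, and has a unit coefficient. So the congruence defines a sublattice of index $p$, and allows only $\lesssim\nu/B$ polynomials.

By Lemma \ref{zeros}, the number of pairs $(P,\mathbf b)$ is therefore
\begin{align*}
\lesssim B^sN\nu+B^{2s-2}\nu+B^{2s-1}\nu/B\ll B^{2s-2}\nu.
\end{align*}
It follows from (\ref{count}) and (\ref{ranges}) that the sum of (\ref{hold}) over $P\in\cF$ is
\begin{align*}
\lesssim \frac{N\nu}B\Big(\frac{p^{k-1}}{M^2N}+\frac MN\Big)\lesssim\frac{N\nu}B.
\end{align*}
By (\ref{shift}) and H\"older's inequality, the left side of (\ref{goal}) is $\lesssim MNB^{-1/(4s)}$. This proves Theorem \ref{kloo} if $\sigma$ is small enough.

\section{Proof of Theorem \ref{main}}

Let $0<\sigma<\frac1{100}$, to be chosen later. We call a smooth function $W$ \emph{admissible} if it is supported on $[U,2U]\times[V,2V]$, where
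\begin{align*}
\tfrac12\le U\le V\le q^{1+2\sigma},\qquad xq^{-\sigma}\le UV\le2x,
\end{align*}
and satisfies $U^iV^j\partial_u^i\partial_v^jW\ll_{i,j}q^{(i+j)\sigma}$. Put
\begin{align*}
\omega(n)=\mathbf 1_{q\mid n}-\frac1p\mathbf 1_{(q/p)\mid n},\qquad \Sigma(W)=\sum_{u,v}W(u,v)\,\omega(uv-a).
\end{align*}
Since $q\omega(n)$ is a Ramanujan sum, Poisson summation gives
\begin{align}
\label{pois} \Sigma(W)=\frac1{q^2}\sum_{m,n}\widehat W\Big(\frac mq,\frac nq\Big)S(a,mn;q).
\end{align}
For $k\ge2$ the terms with $mn=0$ vanish. By partial integration, the terms with $|m|>q^{1+2\sigma}/U$ or $|n|>q^{1+2\sigma}/V$ contribute $O_\sigma(q^{-10})$.

\begin{lemma}[Smoothing]\label{smooth}
Let $k\ge2$ and $q^{7/5}\le x\le q^2$. If $\Sigma(W)\ll xq^{-1-\sigma}$ for all admissible $W$, then
\begin{align}
\label{step} \cE(x;q,a)-\frac1p\,\cE(x;q/p,a)\ll_\sigma xq^{-1-\sigma/2}.
\end{align}
\end{lemma}

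\begin{proof}
The left side equals $\sum_{uv\le x}\omega(uv-a)$. By the divisor bound, the terms with $uv$ in any interval of length $O(xq^{-\sigma})$ in $[1,2x]$ contribute $O(xq^{-1-\sigma/2})$ in absolute value. So we may replace the cutoff by a smooth function of $uv$ which falls from 1 to 0 on $[x,x+xq^{-\sigma}]$. Smooth partitions of unity in $u$ and $v$ then give $O(\log^2x)$ sums $\Sigma(W)$, and we may omit those with $UV<xq^{-\sigma}$. By symmetry we may take $U\le V$. By (\ref{pois}) we may omit those with $V>q^{1+2\sigma}$.
\end{proof}

Next we state the decoupling inequality that we need. Let $\cH_n$ be the group of polynomials over $\Z_p$ of degree at most $n$, with its Haar probability measure. For a power $Z$ of $p$, a \emph{sum of degree $n$ and modulus $Z$} is a function on $\cH_n$ given by a finite sum
\begin{align*}
f(h)=\sum_ic_i\,e\big(h(s_i)/Z\big),\qquad c_i\in\mathbb C,\quad s_i\in\Z_p.
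\end{align*}
For a residue class $I\subset\Z_p$ let $f_I$ be the part with $s_i\in I$. Write $r_n=n(n+1)$. For a power $R$ of $p$, let $\cD_n(R)$ be the least constant such that
\begin{align*}
\|f\|_{r_n}\le\cD_n(R)\,[f],\qquad\text{where}\quad [f]=\Big(\sum_{I \bmod R}\|f_I\|_{r_n}^2\Big)^{1/2},
\end{align*}
for all such $f$ with $R^n\mid Z$.

\begin{lemma}[Decoupling]\label{dec}
For $n\le3$ and $\epsilon>0$ we have $\cD_n(R)\le p^{O_\epsilon(1)}R^\epsilon$.
\end{lemma}

\noindent {\bf Remark.} This is the $p$-adic form of the theorem of \cite{bdg}, and is known; see \cite{woo} and \cite[Theorem 6.1]{johlin}. Since the dependence on $p$ matters to us, we include the argument of Guo, Li, Yung and Zorin-Kranich \cite{glyz} in our setting.

\begin{proof}
Orthogonality gives $\cD_1=1$. Let $n\in\{2,3\}$ and $r=r_n$, and assume the result in lower degrees. Let $\kappa\le\frac12$ be the infimum of the exponents $\kappa'$ for which $\cD_n(R)\le p^{O(1)}R^{\kappa'}$ for all $p$ and $R$. Suppose that $\kappa>0$.

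We use one device repeatedly. We add a random perturbation to $h$, which preserves Haar measure. We apply a known inequality to the average over the perturbation, and then integrate over $h$ using the inequalities of H\"older and Minkowski. For example, let $E\mid R$. The perturbation $Z(E/R)^nh^*((s-\xi)/E)$, with $h^*\in\cH_n$, transfers an inequality at scale $R/E$ on $\Z_p$ to one at scale $R$ on $\xi+E\Z_p$. We call this rescaling.

For $1\le l<n$ and $0<u,v\le1$, let $\beta_l(u,v)\le\frac12$ be the infimum of the $\beta$ such that
\begin{align*}
\int|f_I|^{r_l}|f_{I'}|^{r-r_l}\le p^{O(1)}R^{r\beta}[f_I]^{r_l}[f_{I'}]^{r-r_l}
\end{align*}
for all $p$, $R>1$ and $f$. Here $I$ and $I'$ are any classes which are distinct modulo $p$, and whose moduli are the least powers of $p$ not below $R^u$ and $R^v$ respectively.

We have $|f|^2=\sum_{I \bmod R}|f_I|^2+\sum f_I\overline{f_{I'}}$. The last sum is over $E\mid R/p$ and pairs of distinct classes modulo $pE$ which agree modulo $E$. To bound $\|f_If_{I'}\|_{r/2}$ we rescale, split both classes by the triangle inequality, and use
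\begin{align}
\label{cs} \Big(\int|f_If_{I'}|^{r/2}\Big)^2\le\int|f_I|^2|f_{I'}|^{r-2}\int|f_I|^{r-2}|f_{I'}|^2.
\end{align}
Since $\kappa>0$, this gives
\begin{align}
\label{bil} \kappa\le\beta_1(v,v)+2v.
\end{align}

We claim next that
\begin{align}
\label{lower} \beta_l(u,v)\le\beta_l(u^*,v)\qquad\text{if}\quad u\le u^*\le\min\big(1,(n-l+1)v/l\big).
\end{align}
By translation, let $I'=E'\Z_p$ and $I=\xi+E\Z_p$ with $\xi$ a unit. Let $E_*\ge E$ be a power of $p$ such that $pE_*^l$ divides both $E^{l+1}$ and $E'^{\,n-l+1}$. For $h^*\in\cH_l$ put $P(s)=E^lh^*((s-\xi)/E)$. There is a unique polynomial $\tilde P$ of degree at most $n$ which is divisible by $s^{n-l+1}$ and satisfies $\tilde P'\equiv P' \bmod (s-\xi)^l$. As $\xi$ is a unit and $n\le3$, we have $p\tilde P\in\cH_n$.

The perturbation $Z\tilde P/E_*^l$ lies in $\cH_n$ and does not change $f_{I'}$. Up to a common factor of absolute value one, it turns $f_I$ into a sum of degree $l$ and modulus $(E_*/E)^l$ in $h^*$. Hence
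\begin{align*}
\Big(\int|f_I|^{r_l}|f_{I'}|^{r-r_l}\Big)^{2/r_l}\le\cD_l(E_*/E)^2\sum_{\substack{I_* \bmod E_*\\ I_*\subset I}}\Big(\int|f_{I_*}|^{r_l}|f_{I'}|^{r-r_l}\Big)^{2/r_l}.
\end{align*}
Splitting a class into $p^{O(1)}$ parts costs only $p^{O(1)}$. So this proves (\ref{lower}) when $u^*\le(l+1)u/l$, and the general case follows by iteration.

Let $v\le1/n$. By (\ref{lower}), H\"older's inequality and rescaling,
\begin{align*}
\beta_1(v,v)\le\beta_1(nv,v)\le\tfrac1n\beta_{n-1}(v,nv)+\big(1-\tfrac1n\big)\kappa(1-v).
\end{align*}
Also $\beta_{n-1}(v,nv)\le\beta_{n-1}(nv,nv)\le\beta_1(nv,nv)$, by (\ref{lower}) and, for $n=3$, by (\ref{cs}). Therefore $\alpha(v)=(\kappa-\beta_1(v,v))/v$ satisfies $\alpha(v)\ge\alpha(nv)+\kappa/2$. Thus $\alpha(n^{-j})\to\infty$, which contradicts (\ref{bil}).
\end{proof}

For the rest of this section $k$ is large in terms of $\sigma$, and $X\lesssim Y$ means $|X|\le p^{O_\sigma(1)}q^{O(\sigma)}Y$ with an absolute constant in $O(\sigma)$. Put
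\begin{align*}
R=p^{\lceil\sigma k\rceil},\qquad D=p^{\lfloor k/3\rfloor},\qquad Q=q/D^2,\qquad Q'=Q/R^3.
\end{align*}
Then $R\lesssim1$, $D\mid Q$ and $p^2Q\mid D^2$. Let $E_0$ and $E_1$ be the largest powers of $R$ with $R^5E_0^3\mid Q'$ and $R^5E_1^2\mid Q'$. Thus $Q^{1/3}\lesssim E_0\le E_1$ and $Q^{1/2}\lesssim E_1$.

Let $G$ be the group of affine automorphisms of $\Z_p^2$, with Haar probability measure $dg$. This is the normalized restriction of the measure on the space $\Z_p^6$ of all affine maps, in which $G$ has measure at least $\frac38$. Write $F(t,y)=y-t^2$, and let $t_g(z)$ be the first coordinate of $gz$. We say that $z\in\Z^2$ \emph{lies on} $g$ if $Q'\mid F(gz)$. For two such points, and $E\mid Q'$, we have
\begin{align}
\label{iso} z\equiv z' \bmod E\iff t_g(z)\equiv t_g(z') \bmod E.
\end{align}
For $\xi\in\Z_p$ and $\gamma\in\Z_p^\times$, the map
\begin{align*}
\vartheta_{\xi,\gamma}(t,y)=\big(\gamma(t+\xi),\ \gamma^2(y+2\xi t+\xi^2)\big)
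\end{align*}
belongs to $G$, has determinant $\gamma^3$, and multiplies $F$ by $\gamma^2$.

\begin{lemma}[Three points]\label{three}
Let $z_1,z_2,z_3$ lie on $g$ and be pairwise incongruent modulo $E_1$. Then $d=\det(z_2-z_1,z_3-z_1)$ is nonzero. If the points are congruent modulo a power $E$ of $p$, then $E^3\mid d$.
\end{lemma}

\begin{proof}
With $t_i=t_g(z_i)$ and $F_i=F(gz_i)$ we have
\begin{align*}
d\det g=\prod_{i<j}(t_j-t_i)+(t_2-t_1)(F_3-F_1)-(t_3-t_1)(F_2-F_1).
\end{align*}
Let $p^e$ be the highest power of $p$ dividing all the $t_j-t_i$. The last two terms are divisible by $p^eQ'$. By (\ref{iso}) the product is not, since $E_1^2\mid Q'$. So $d$ has the same valuation as the product.
\end{proof}

The next lemma is the main step.

\begin{lemma}[Lattice points on a random parabola]\label{mean}
Let $J,K_1,K_2\ge1$ and $A=K_1K_2\le q^2$. Let $\cA(g)$ be the set of points $z$ on $g$ in the box $[-2K_1,2K_1]\times[-2K_2,2K_2]$. Let $\cA^*(g)$ consist of those $z\in\cA(g)$ whose class modulo $E_1$ contains at most $J$ points of $\cA(g)$. For $w\in\Z_p^\times$ and fixed coefficients $|c_z|\le1$, put
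\begin{align*}
X(g)=\sum_{z\in\cA^*(g)}c_z\,e\Big(\frac{wF(gz)}Q\Big).
\end{align*}
Then, with the convention $0/0=0$,
\begin{align*}
\int_G\frac{|X(g)|^{12}}{|\cA(g)|^5}\,dg\lesssim J^6\,\frac AQ\Big(1+\frac{A^{7/3}}{Q^3}\Big).
\end{align*}
\end{lemma}

\begin{proof}
Define the \emph{level} of $z\in\cA^*(g)$ to be the least power $L\ge E_0$ of $R$ such that the points of $\cA(g)$ congruent to $z$ modulo $L$ occupy at most two classes modulo $E_1$. We have $L\le E_1$, so there are $O(1/\sigma)$ levels. It suffices to fix $L$ and treat the sum over the set $\cB(g)$ of points of level $L$.

Let $I\subset\Z_p$ be a class modulo $E$, where $E\le L$ is a power of $R$. Let $M_I(g)$ be the number of $z\in\cB(g)$ with $t_g(z)\in I$, and let $X_I(g)$ be their contribution to $X(g)$. By (\ref{iso}) we have
\begin{align}
\label{MI} |X_I|\le M_I\le2JL/E.
\end{align}
For $n=2,3$ and $s=r_n/2$ put $Y_n(I)=\int_G|X_I|^{2s}M_I^{1-s}\,dg$. We claim that
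\begin{align}
\label{onestep} Y_n(I)\le\cD_n(R)^{2s}\sum_{\substack{I' \bmod RE\\ I'\subset I}}Y_n(I')
\end{align}
if $n=3$ and $E<E_0$, or if $n=2$ and $E<L$.

Replacing $g$ by $\vartheta_{\xi,1}g$, we may assume that $I=E\Z_p$. For $h\in\cH_n$ with coefficients $h_0,\dots,h_3$ (so $h_3=0$ if $n=2$), define
\begin{align*}
\pi_h(t,y)=\Big(t-\frac{Q'h_3}{2E^3}\,y,\ \ y+Q'\Big(h_0+\frac{h_1t}E+\frac{h_2y}{E^2}\Big)\Big).
\end{align*}
This map is congruent to the identity modulo $p$, so it lies in $G$. Let $S$ be the set of $(t,y)$ with $E\mid t$ and $Q'\mid F(t,y)$. On $S$ we have $y/E^2\equiv(t/E)^2 \bmod R^5$. Therefore, on $S$,
\begin{align*}
F(\pi_h(t,y))&=F(t,y)+Q'\Big(h_0+\frac{h_1t}E+\frac{h_2y}{E^2}+\frac{h_3ty}{E^3}\Big)-\frac{Q'^2h_3^2y^2}{4E^6}\\
&\equiv F(t,y)+Q'h(t/E) \bmod Q,
\end{align*}
and $\pi_h$ does not change $t$ modulo $RE$. In particular the isometry $\pi_h$ maps the compact set $S$ into itself, and hence onto itself.

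It follows that $\{z\in\cA(g):t_g(z)\in I\}$ is unchanged when $g$ is replaced by $\pi_hg$. By (\ref{iso}), and since $E\le L/R$, this set determines which of its points belong to $\cB(g)$. So the numbers $M_{I'}$ are unchanged, and
\begin{align*}
X_{I'}(\pi_hg)=\sum_{\substack{z\in\cB(g)\\ t_g(z)\in I'}}c_z\,e\Big(\frac{wF(gz)}Q\Big)e\Big(\frac{wh(t_g(z)/E)}{R^3}\Big).
\end{align*}
Thus $X_I(\pi_hg)$ is a sum of degree $n$ and modulus $R^3$ in the variable $wh$, and its parts modulo $R$ are the $X_{I'}(\pi_hg)$. By the definition of $\cD_n$ and H\"older's inequality,
\begin{align*}
\int|X_I(\pi_hg)|^{2s}dh&\le\cD_n(R)^{2s}\Big(\sum_{I'}\Big(\int|X_{I'}(\pi_hg)|^{2s}dh\Big)^{1/s}\Big)^s\\
&\le\cD_n(R)^{2s}M_I^{s-1}\sum_{I'}M_{I'}^{1-s}\int|X_{I'}(\pi_hg)|^{2s}dh.
\end{align*}
We divide by $M_I^{s-1}$ and integrate over $g$. The invariance of $dg$ gives (\ref{onestep}).

Apply (\ref{onestep}) with $n=3$ until the modulus is $E_0$. There (\ref{MI}) gives $Y_3(I)\le(2JL/E_0)^3Y_2(I)$. Continue with $n=2$ until the modulus is $L$, where $Y_2(I)\le(2J)^3\int M_I\,dg$. There are at most $1/\sigma$ steps, so Lemma \ref{dec} with $\epsilon=\sigma$ yields
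\begin{align}
\label{tree} Y_3(\Z_p)\lesssim J^6(L/E_0)^3\int_G|\cB(g)|\,dg.
\end{align}
A given point lies on $g$ with probability $1/Q'$. So the last integral is $\lesssim A/Q$, which settles the case $L=E_0$.

Let $L>E_0$ and $E=L/R$. Every point of $\cB(g)$ belongs to a triple in $\cA(g)$ whose members are congruent modulo $E$ and pairwise incongruent modulo $E_1$. By Lemma \ref{three}, its determinant $d\ll A$ is a nonzero multiple of $E^3$. We may therefore assume that $L\lesssim A^{1/3}$.

Fix $d$. There are $O(A)$ choices for $z_1$. The integer vectors $(z_2-z_1)/E$ and $(z_3-z_1)/E$ have determinant $d/E^2\ne0$, and their $i$th coordinates are at most $4K_i/E$ in absolute value. This forces $4K_i\ge E$, and the divisor bound leaves $\lesssim A/E^2$ choices for them. The values of a random affine function at $z_1,z_2,z_3$ are uniformly distributed on a subgroup of index $|d|_p^{-1}$ in $\Z_p^3$. Applying this to the second coordinate of $g$, we see that the triple lies on $g$ with probability $O(|d|_p^{-1}Q'^{-3})$. Finally, the sum of $|d|_p^{-1}$ over $0<|d|\ll A$ is $\lesssim A$. Hence
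\begin{align*}
\int_G|\cB(g)|\,dg\lesssim\frac{A^3}{Q^3L^2},
\end{align*}
and (\ref{tree}) is $\lesssim J^6A^3L/Q^4\lesssim J^6A^{10/3}/Q^4$.
\end{proof}

We return to the hyperbola. Assume that
\begin{align}
\label{xrange} q^{10/7}\le x\le q^{1.501},
\end{align}
fix an admissible $W$, and put $\cN=x/q$ and $H=DE_1$. Let $\cZ$ be the set of integer points with $|u|\le26U$, $|v|\le26V$ and $uv\equiv a \bmod D^2Q'$. The divisor bound gives $|\cZ|\lesssim\cN$. Call a point of $\cZ$ \emph{crowded} if its class modulo $H$ contains more than $J$ points of $\cZ$.

\begin{lemma}[Crowded points]\label{crowd}
There are $\lesssim J^{-1}\cN(1+\cN q^{-1/2})$ crowded points.
\end{lemma}

\begin{proof}
Note that $H^2\mid D^2Q'$ and $q^{1/2}\lesssim H$. For a unit $\xi \bmod H$, let $N(\xi)$ count the points of $\cZ$ with $u\equiv\xi$. Any two of them differ by $H(h,h')$, where
\begin{align*}
h\ll U/H,\qquad h'\ll V/H,\qquad ah+\xi^2h'\equiv0 \bmod H.
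\end{align*}
This system has $\ll1+V/H^2\lesssim1$ solutions with $hh'=0$. If $n(\xi)$ counts the other solutions, then $N(\xi)^2\lesssim N(\xi)+n(\xi)^2$.

To bound $\sum n(\xi)^2$, take two solutions and put $d=\gcd(h_1,h_1',h_2,h_2',H)$. They arise from $O(d)$ values of $\xi$. The nonzero integers $h_1h_2'/d^2$ and $h_2h_1'/d^2$ are $\lesssim\cN/d^2$ and are congruent modulo $H/d$. By the divisor bound,
\begin{align*}
\sum_\xi N(\xi)^2\lesssim\cN+\sum_{d\mid H}d\cdot\frac{\cN}{d^2}\Big(1+\frac{\cN}{dH}\Big)\lesssim\cN(1+\cN q^{-1/2}).
\end{align*}
The number of crowded points is at most $J^{-1}\sum N(\xi)^2$.
\end{proof}

We now estimate $\Sigma(W)$. The function $\omega(n)$ is supported on the multiples of $D^2Q'=q/R^3$, where it equals $R^{-3}\sum_we(wan/q)$ with $w$ running over the units modulo $R^3$. So for some unit $w$ we have $|\Sigma(W)|\le\sum_{\rho \bmod D}|\Sigma_\rho|$, where
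\begin{align*}
\Sigma_\rho=\sum_{(u,v)\in\cZ_\rho}W(u,v)\,e\Big(\frac{wa(uv-a)}q\Big),\qquad\cZ_\rho=\{(u,v)\in\cZ:u\equiv\rho \bmod D\}.
\end{align*}
We keep only those $\rho$ for which $\cZ_\rho$ meets the support of $W$, and for each we fix a point $(u_0,v_0)$ of the intersection. Let $C_\rho$ be the number of crowded points in $\cZ_\rho$.

\smallskip
\emph{Each arc is a parabola.} The points of $\cZ_\rho$ have the form $(u_0,v_0)+D(\alpha,\beta)$, with $(\alpha,\beta)$ in the lattice
\begin{align*}
\Lambda_\rho=\{(\alpha,\beta)\in\Z^2:v_0\alpha+u_0\beta\equiv0 \bmod D\}.
\end{align*}
Choose a basis $e_1,e_2$, with $\det(e_1,e_2)=D$, which attains the successive minima $\lambda_1\le\lambda_2$ for the norm $D\max(|\alpha|/U,|\beta|/V)$. Write $e_i=(\alpha_i,\beta_i)$. Minkowski's second theorem gives
\begin{align}
\label{mink} \frac{D^3}{2UV}\le\lambda_1\lambda_2\le\frac{D^3}{UV},\qquad\text{and so}\quad|\alpha_1\beta_1|\le D.
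\end{align}
Let $K_i$ be the power of 2 in $[2/\lambda_i,4/\lambda_i)$. Then $K_2\le K_1$ and $A=K_1K_2\lesssim\cN$. For $z=(z^{(1)},z^{(2)})$ put
\begin{align*}
\iota(z)=(u_0,v_0)+D(z^{(1)}e_1+z^{(2)}e_2),\qquad W_\rho=W\circ\iota.
\end{align*}
By Cramer's rule and (\ref{mink}), $W_\rho$ is supported on the box $|z^{(i)}|\le K_i$. Partial integration gives
\begin{align}
\label{four} \widehat W_\rho(\theta)\lesssim\prod_{i=1,2}K_i(1+K_i|\theta_i|)^{-2}.
\end{align}

Consider the linear forms $\ell=(v_0\alpha+u_0\beta)/D$ and $T=v_0\alpha-D\ell/2$. They map $\Lambda_\rho$ to $\Z_p$, and we view them also as functions of $z$. We have $u_0v_0\alpha\beta=D^2\ell^2/4-T^2$, so
\begin{align}
\label{square} a\alpha\beta\equiv-T^2 \bmod Q.
\end{align}
For $(u,v)=\iota(z)$ we have $(uv-a)/D^2=c_0+\ell+\alpha\beta$, where $c_0=(u_0v_0-a)/D^2$. Define $g_\rho z=(T,a(c_0+\ell))$. Then
\begin{align*}
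a(uv-a)/D^2\equiv F(g_\rho z),\qquad\det g_\rho=au_0v_0\equiv a^2\pmod Q.
\end{align*}
Thus $g_\rho\in G$, and $\Sigma_\rho$ is the sum of $W_\rho(z)e(wF(g_\rho z)/Q)$ over the points $z$ on $g_\rho$.

If $K_2<1$, the points which contribute are collinear. By Lemma \ref{three} they occupy at most two classes modulo $E_1$, so their images under $\iota$ occupy at most two classes modulo $H$. In this case
\begin{align}
\label{degen} \Sigma_\rho\ll C_\rho+J.
\end{align}
We divide the other $\rho$ into $O(\log q)$ families according to $(K_1,K_2)$, and fix one family.

Let $z_0$ be an integer point with $|z_0^{(i)}|\le K_i$. Let $\xi$ and $\gamma$ be residues modulo $Q$ with $\gamma\equiv1 \bmod R^3$. There are $\gg AQ^2/R^3$ such triples. Consider any $g\in G$ with
\begin{align}
\label{family} gz\equiv\vartheta_{\xi,\gamma}\,g_\rho(z-z_0) \bmod Q\qquad\text{for all }z.
\end{align}
Then $z$ lies on $g$ exactly when $z-z_0$ lies on $g_\rho$, and in that case $F(gz)\equiv F(g_\rho(z-z_0)) \bmod Q$. Hence
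\begin{align*}
\Sigma_\rho=\sum_{z\in\cA(g)}W_\rho(z-z_0)\,e\Big(\frac{wF(gz)}Q\Big).
\end{align*}
The map $z\mapsto\iota(z-z_0)$ injects $\cA(g)$ into $\cZ_\rho$, because $3K_1\lambda_1+3K_2\lambda_2\le24$. It sends $\cA(g)\setminus\cA^*(g)$ to crowded points. Let $X_\theta$ be the sum in Lemma \ref{mean} with $c_z=e(\theta\cdot z)$. By Fourier inversion,
\begin{align}
\label{inv} \Sigma_\rho\ll C_\rho+\int_{\mathbb R^2}|\widehat W_\rho(\theta)|\,|X_\theta(g)|\,d\theta,\qquad|\cA(g)|\le|\cZ_\rho|.
\end{align}

\smallskip
\emph{The parabolas are essentially distinct.} We claim that a given $g$ with $\cA^*(g)\ne\emptyset$ satisfies (\ref{family}) for $\lesssim J$ quadruples $(\rho,z_0,\xi,\gamma)$.

Since $\det g\equiv\gamma^3a^2 \bmod Q$, there are $O(1)$ choices for $\gamma$. The linear part of $t_g$ then determines $T(e_1)$ and $T(e_2)$ modulo $Q$. By (\ref{square}) we know $\alpha_1\beta_1$ and $\alpha_2\beta_2$ modulo $D$. By (\ref{mink}) there are at most three values of $\alpha_1\beta_1$.

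If $\alpha_1\beta_1=0$, then $e_1$ is $\pm(D,0)$ or $\pm(0,D)$, and one coordinate of $e_2$ is $\pm1$. So $\alpha_2\beta_2 \bmod D$ leaves $O(1)$ choices for $\Lambda_\rho$.

If $\alpha_1\beta_1\ne0$, the divisor bound leaves $\lesssim1$ choices for $e_1$. Write $e_1=df$ with $f$ primitive and $d\ge1$. Then $d\mid D$ and $d^2\le D$. Fix $f'\in\Z^2$ with $\det(f,f')=1$. We have $e_2=jf+(D/d)f'$, and $\Lambda_\rho$ is determined by $j \bmod d$. If $d>1$ then $p\nmid\alpha_2\beta_2$, since $\Lambda_\rho$ contains $(u_0,-v_0)$. As $\alpha_2\beta_2\equiv j^2\alpha_1\beta_1/d^2 \bmod d$, there are $O(1)$ choices for $j \bmod d$.

The lattice $\Lambda_\rho$ determines $\rho^2 \bmod D$, so in both cases there are $\lesssim1$ choices for $\rho$. The linear part of the second coordinate of $g$ now determines $2\xi \bmod Q$, and the constant terms determine $z_0 \bmod Q$. We have $K_2\le A^{1/2}\lesssim Q$. Also $K_1<JQ$, for otherwise each $z\in\cA(g)$ would have more than $J$ translates $z+(nQ,0)$ in $\cA(g)$, and $\cA^*(g)$ would be empty. So there are $\lesssim J$ choices for $z_0$, which proves the claim.

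\smallskip
\emph{Summing over the arcs.} Both $X_\theta(g)$ and $\cA(g)$ depend only on $g$ modulo $Q$, and (\ref{family}) defines a set of measure at least $Q^{-6}$. Let $\mathbb E$ denote the average over $(z_0,\xi,\gamma)$. The claim and Lemma \ref{mean} give
\begin{align*}
\sum_\rho\mathbb E\,\frac{|X_\theta(g)|^{12}}{|\cA(g)|^5}\lesssim\frac{JQ^4}A\int_G\frac{|X_\theta(g)|^{12}}{|\cA(g)|^5}\,dg\lesssim J^7(q+\cN^{7/3}).
\end{align*}
Put $\Theta=q^3/\cN^7=q^{10}/x^7\le1$. By H\"older's inequality,
\begin{align*}
\sum_\rho\mathbb E|X_\theta(g)|\lesssim D^{\frac12}|\cZ|^{\frac5{12}}\big(J^7(q+\cN^{7/3})\big)^{\frac1{12}}\lesssim J^{\frac7{12}}\cN\big(\Theta+\Theta^{\frac23}\big)^{\frac1{12}}.
\end{align*}
We combine this with (\ref{four}), (\ref{degen}), (\ref{inv}) and Lemma \ref{crowd} to get
\begin{align*}
\Sigma(W)\lesssim J^{-1}\cN(1+\cN q^{-1/2})+JD+J^{7/12}\cN\Theta^{1/18}.
\end{align*}
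Here $D\le q^{3/7}=\cN\Theta^{1/7}$. Also $\cN q^{-1/2}\le q^{1/1000}$ by (\ref{xrange}), and $\cN q^{-1/2}>1$ only if $\Theta<q^{-1/2}$. Thus $\cN q^{-1/2}\le\Theta^{-1/500}$. Taking $J=\Theta^{-1/30}$, we conclude that
\begin{align}
\label{final} \Sigma(W)\lesssim\frac xq\Big(\frac{q^{10}}{x^7}\Big)^{1/40}.
\end{align}

Now choose $\sigma$ small in terms of $\epsilon$, and then $k_1$ large. By (\ref{final}) and Lemma \ref{smooth}, the estimate (\ref{step}) holds whenever $k\ge k_1$ and $q^{10/7+\epsilon}<x\le q^{1.501}$.

Finally let $k\ge k_0=2k_1$ and $x>q^{10/7+\epsilon}$. Write $q_j=q/p^j$, and let $i\ge0$ be least with $q_i^{1.501}<x$. For $j<i$ we have $q_j\ge x^{0.66}\ge q^{1/2}$, so (\ref{step}) applies to $q_j$. Summing over $j$ gives
\begin{align*}
\cE(x;q,a)=p^{-i}\cE(x;q_i,a)+O\big(x^{1-\sigma/4}/q\big).
\end{align*}
By (\ref{classical}) the first term on the right is $O(x^{1-\delta}/q)$ for some absolute $\delta>0$. This proves Theorem \ref{main}.

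\section{Proof of Theorem \ref{small}}

Theorem \ref{main} with $\epsilon=\frac1{20}$ covers all large $k$, so we may fix $k\ge3$. Let $c$ be as in Theorem \ref{kloo}, and take $\eta=\sigma=\min(\frac c6,\frac1{100k})$. By (\ref{classical}) we may assume that $q^{3/2-\eta}<x\le q^2$.

Let $W$ be admissible. The effective ranges of $|m|$ and $|n|$ in (\ref{pois}) have product at most
\begin{align*}
q^{2+4\sigma}/(UV)\le q^{\frac12+\eta+5\sigma}\le q^{\frac12+c}.
\end{align*}
Moreover $\partial_m^i\partial_n^j\widehat W(m/q,n/q)\ll UV(U/q)^i(V/q)^j$. We sum by parts in both variables and apply Theorem \ref{kloo}, with $-a$ in place of $a$ when $mn<0$. This gives
\begin{align*}
\Sigma(W)\ll UVq^{-2+4\sigma}q^{1-c}\ll xq^{-1-\sigma}.
\end{align*}
So (\ref{step}) holds, by Lemma \ref{smooth}. Since $(q/p)^{3/2}\le xq^{-1/k}$, the bound (\ref{classical}) shows that $p^{-1}\cE(x;q/p,a)\ll x^{1-\delta}/q$ for some $\delta>0$. Only finitely many $k$ are involved, so $\eta$, $\delta$ and the implied constant may be taken to be absolute.

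\end{document}
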